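# Gepner's Frobenius manifolds and quantum cohomology: the role of the metric

Claude

*Autonomous unpublished manuscript*

**Abstract**

Manin showed that the integral part of the spectrum of $A_n^{\otimes n+1}$ cuts out a Frobenius submanifold with the discrete invariants of a Calabi–Yau quantum cohomology. He asked whether this submanifold is contained in some quantum cohomology, or is at least of qc–type. We answer both questions negatively for every $n\ge4$, and we determine exactly which tensor products of $A_n$'s give manifolds of qc–type. The obstruction is a general property of period maps, which also applies to the Barannikov–Kontsevich construction. For $A_n^{\otimes n+1}$ it lies entirely in the metric: the multiplication, the identity and the Euler field do come from a smooth projective Calabi–Yau manifold.

**Contents**

§0. Introduction

§1. Small multiplication and opposite filtrations

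§2. Jets of period maps and Fourier series

§3. Tensor products of $A_n$'s and their monodromy

§4. Changing the metric

References

## §0. Introduction

**0.1. The problem.** Let $A_{m-1}$ be the Frobenius manifold of the singularity $z^m$. Fix integers $m_1,\dots,m_N\ge3$ such that
$$d=\sum_k\Big(1-\frac2{m_k}\Big)$$
is an integer, and let $M$ be the germ at the origin of $A_{m_1-1}\otimes\dots\otimes A_{m_N-1}$. Its flat vector fields have a basis of monomials $z^i$, $0\le i_k\le m_k-2$, of degree $|i|=\sum i_k/m_k$. The monomials of integral degree span a space $H=\bigoplus_{p=0}^dH_p$.

Manin proved that $H$ defines a Frobenius submanifold $HM$, whose spectrum imitates that of a $d$–dimensional manifold with $c_1=0$ ([M], 0.2.1 and 3.3). Here $H_p$ plays the role of $H^{2p}$. Problem 0.2.2 of [M] asks whether $HA_n^{\otimes n+1}$ really lies in a quantum cohomology and, failing that, whether it is of qc–type. As in [M], a Frobenius submanifold will mean a graded affine subspace with the induced metric and multiplication.

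For $v,x\in H_1$, let $C_v(x)\in\operatorname{End}H$ be the multiplication by $v$ at the point $x$. The potential of a manifold of qc–type is a cubic form plus a Fourier series along $H_1$, so that
$$C(x)=\sum_\beta a_\beta\,e^{(\beta,x)}.\tag{0.1}$$
The exponents belong to a lattice, that is, to the $\mathbf Z$–span of a basis of the dual space. The sum can be understood in two ways (cf. [M], 1.3), and we treat both.

*Formal sense.* Scalars are extended to a complete non–archimedean field $K\supset\mathbf C$ whose absolute value is trivial on $\mathbf C$, and $a_\beta\to0$. This is the case of Novikov coefficients.

*Analytic sense.* The $a_\beta$ are complex, the series converges absolutely on some open subset of $H_1$, and its sum is an analytic continuation of $C$. The open subset and the path leading to it are arbitrary.

**0.2. Results.** Join two indices $k,l$ by an edge if $\gcd(m_k,m_l)>1$. Call the connected components $I_j$ of this graph *blocks*, and put $d_j=\sum_{k\in I_j}(1-2/m_k)$. The $d_j$ have pairwise coprime denominators and an integral sum, so they are integers.

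**0.2.1. Theorem.** *The following conditions are equivalent.*

*(i) $HM$ is of qc–type in the formal sense.*

*(ii) $HM$ is of qc–type in the analytic sense.*

*(iii) The potential of $HM$ is a cubic form.*

*(iv) $d_j\le2$ for every block.*

*Suppose that they fail, and let $V$ be any smooth projective manifold. Then:*

*a) $HM$ is not a formal Frobenius submanifold of $H^*_{\rm quant}(V)$ over any field containing the complex Novikov ring.*

*b) In the domain of convergence of $H^*_{\rm quant}(V)$, no analytic continuation of $HM$ is a Frobenius submanifold with $H_1$ spanned by real classes. If there is only one block, $H_1$ cannot contain even one non–zero real class.*

The manifold $HA_n^{\otimes n+1}$ has one block, with $d=n-1$. **Both questions of Manin therefore have a negative answer for all $n\ge4$.** For $n=2,3$ the potential is cubic, and an elliptic curve and a K3 surface give a positive answer. The criterion does not depend on $d$ alone: $H(A_2^{\otimes3}\otimes A_3^{\otimes4})$ has $d=3$ and is of qc–type.

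For one block, the only subspaces left out by b) are those containing no non–zero real class of degree two, in particular no Kähler class. We make no analytic claim about them. Part a) has no such restriction.

Manin's expectation becomes true once the metric is allowed to change. Consider the primitive cohomology of the smooth hypersurfaces of degree $n+1$ in $\mathbf P^n$. Every filtration $U$ opposite to the Hodge filtration defines a Frobenius manifold $M(U)$. These manifolds share the multiplication $\circ$, the identity $e$ and the Euler field $E$, and $HA_n^{\otimes n+1}$ is one of them (see 1.3 and 3.2).

**0.2.2. Theorem.** *Let $n\ge4$.*

*a) There exist a smooth projective $(n-1)$–fold $V_n$ with trivial canonical class and a rational graded subspace $H_{\rm amb}\subset H^{\rm ev}(V_n)$ containing an ample class, with the following properties. The Gromov–Witten potential converges on $H_{\rm amb}$ near the large radius limit and makes it a Frobenius submanifold. Its germ at a general point of $H^2_{\rm amb}$ in this region is isomorphic, as a manifold with $(\circ,e,E)$, to an analytic continuation of $HA_n^{\otimes n+1}$. For even $n$ we have $H_{\rm amb}=H^{\rm ev}(V_n)$.*

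*b) Conversely, suppose that a continuation of $M(U)$ is a Frobenius submanifold in the domain of convergence of some quantum cohomology, and that $H_1$ contains an ample class. Then $U$ is the weight filtration of a unipotent monodromy transformation.*

The proof of Theorem 0.2.1 also applies to the third construction studied in [M].

**0.2.3. Theorem.** *Let $Y$ be a projective manifold of dimension $d\ge3$ with trivial canonical class and $h^{p,0}=0$ for $0<p<d$. Suppose that the Frobenius manifold of its Dolbeault dGBV–algebra is of qc–type, in either sense. Then its Yukawa coupling is constant in flat coordinates, and the period map identifies the local moduli space of $Y$ with an open subset of a Hermitian symmetric domain.*

**0.3. Earlier work.** The dependence of a B–model on an opposite filtration was worked out by Barannikov [Ba]. Hertling and Manin [HM] proved the reconstruction theorem that we use, and compared Saito's manifolds with variations of Hodge structure for homogeneous singularities.

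It has been expected since [BK] that quantum cohomology requires a limit weight filtration. The Landau–Ginzburg/Calabi–Yau correspondences of Chiodo–Iritani–Ruan [CIR] and Iritani–Milanov–Ruan–Shen [IMRS] involve such a change of filtration; the latter treats orbifold quotients of Fermat hypersurfaces. These results compare two specified limit points. They do not exclude that the original metric becomes quantum cohomology along some other path, or for some other manifold. I know of no earlier result that does.

Theorem 0.2.2 a) is obtained by assembling [HM] and Iritani's form [I] of Givental's mirror theorem [Gi]. The new arguments are those for Theorems 0.2.1, 0.2.2 b) and 0.2.3. The use of algebraic jets of period maps is borrowed from functional transcendence theory, cf. [Ch], [BPT]. Theorem 0.2.3 is an analogue of the theorem of Friedman and Laza [FL] on semi–algebraic period images. For ordinary projective hypersurfaces, the monodromy computed in 3.3 is classical, cf. [Be].

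**0.4. Plan of the paper.** In §1 we note that a convergent Fourier series returns arbitrarily close to itself under large translations, and we recall the Hodge theoretic description of $C$. In §2 we show that, for the complex conjugate filtration, a finite jet of $C$ bounds the flat coordinates outside the Hermitian symmetric directions. This forbids such returns. In §3 we prove that a block with $d_j\ge3$ has no Hermitian symmetric directions. Theorem 0.2.2 is proved in §4.

## §1. Small multiplication and opposite filtrations

**1.1. Graded germs.** We consider Frobenius germs on a space $H=\bigoplus_{p=0}^dH_p$ with $H_0=\mathbf C\cdot1$, based at a point of $H_1$. The Euler field gives weight $1-p$ to the coordinates on $H_p$ and weight $3-d$ to the potential.

The coordinate on $H_0$ occurs only in the cubic terms, and the coordinates on $H_{\ge2}$ have negative weights. Hence the potential is a polynomial in all these coordinates, with coefficients holomorphic in $x\in H_1$. Analytic continuation thus takes place along $H_1$ only.

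We regard the *small multiplication* $C$ as an $\operatorname{End}H$–valued 1–form on $H_1$. A *branch* of $C$ is any germ obtained from it by analytic continuation.

**1.1.1. Definition.** *A vector $v\in H_1$ is recurrent if there exist a ball $B\subset H_1$, real numbers $t_\nu\to\infty$, and branches $C_\infty$ on $B$ and $C_\nu$ on $B+t_\nu v$, such that $C_\nu(x+t_\nu v)\to C_\infty(x)$ uniformly on $B$.*

**1.1.2. Lemma.** *Suppose that a branch of $C$ is given on an open set by an absolutely convergent series (0.1), with exponents in a finitely generated group. If all $(\beta,w)$ are real, then $\sqrt{-1}\,w$ is recurrent.*

**Proof.** The functions $|e^{(\beta,x)}|$ are convex. So the series converges normally on a small ball $B$, and hence on $B+\sqrt{-1}\,\mathbf Rw$. Dirichlet's approximation theorem gives $t_\nu\to\infty$ with $e^{\sqrt{-1}\,t_\nu(\beta,w)}\to1$ for every $\beta$. Now apply dominated convergence. ∎

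**1.2. Variations of Calabi–Yau type.** Let $S$ be a smooth connected algebraic variety. Let $(\mathbf H,F,Q)$ be a polarized variation of Hodge structure of weight $d$ on $S$ which is, up to a Tate twist, a rational direct summand of the cohomology of a smooth projective family. We say that it is *of Calabi–Yau type* if:

a) $F^{d+1}=0$, and $F^d$ has rank one;

b) at every point, the map $T_sS\to\operatorname{Hom}(F^d,F^{d-1}/F^d)$ is surjective and has the same kernel as the differential of the period map.

Fix $s_0\in S$, with fiber $H$ and Hodge filtration $F_0$. A decreasing filtration $U$ of $H$ is *opposite* if $H=F_0^{d-p+1}\oplus U^p$ and $Q(U^p,U^{d-p+1})=0$ for all $p$. It defines the grading $H_p=F_0^{d-p}\cap U^p$. The *conjugate filtration* $U=\overline{F_0}$ gives $H_p=H^{d-p,p}$.

Choose a generator $1\in H_0$. Let $\mathcal N$ be the group of operators $T$ with $(T-1)U^p\subset U^{p+1}$ for all $p$. For $s$ near $s_0$ there is a unique $L\in\mathcal N$ with $F_s=LF_0$ in the flat trivialization.

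Let $x$ be the $H_1$–component of $L1$. By b), the local image $X$ of the period map is a submanifold on which $x$ is a coordinate system. Put
$$C=L(x)^{-1}\,\mathrm dL(x).\tag{1.1}$$
By Griffiths transversality $C_v$ has degree one, and $C_v1=v$. Equation (1.1) is linear in $L$, so $L$ continues along every path along which $C$ does.

**1.3. Reconstruction.** Assume that at every point the Higgs field generates $\operatorname{gr}_F\mathbf H$ from $F^d$. We use two results of [HM].

a) *There is a graded germ $M(s_0,U)$ with small multiplication (1.1). It is unique up to a constant factor in the metric* ([HM], Theorem 5.6). The associativity equations compute the coefficients of its multiplication from $C$. The operations involved are differentiation, ring operations, and inversion of a minor expressing the generation condition (loc. cit., Lemma 2.9).

b) *The structure connection of $M(s_0,U)$ is the universal unfolding of its restriction to $H_1$* (loc. cit., Theorem 2.5). This restriction is the Rees module of $(\mathbf H,F)$, and $\circ,e,E$ are read off from the connection. Hence they do not depend on $U$.

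Now keep $U$ flat and move $s_0$ in the universal cover of $S$, avoiding the proper analytic subset where $U$ is not opposite. By uniqueness, the resulting germs are analytic continuations of one another. We denote any of them by $M(U)$.

## §2. Jets of period maps and Fourier series

In this section $\mathbf H$ is any variation of Calabi–Yau type, and $U=\overline{F_0}$. No generation condition is imposed.

**2.1. Symmetries of the period image.** Pass to a finite étale cover of $S$ so that the Zariski closure $G$ of the monodromy group is connected. We use the following theorems of Deligne, Schmid and André ([De2], [S], [A]). The group $G$ is semisimple, its Lie algebra $\mathfrak g$ is a Hodge substructure of $\operatorname{End}H$, and the period map takes values in $G(\mathbf R)^+F_0\subset\check D:=G\cdot F_0$.

Write $\mathfrak g=\bigoplus\mathfrak g_p$, where $\mathfrak g_p$ raises degrees by $p$. The stabilizer of $F_0$ is the parabolic subalgebra $\mathfrak g_{\le0}$, and $L(x)\in\exp\mathfrak g_{>0}$.

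Let $\mathfrak s\subset\mathfrak g$ consist of the elements whose vector fields on $\check D$ are tangent to $X$. Tangency is the vanishing of a holomorphic section of the normal bundle, so it persists on the whole universal cover of $S$. Thus $\mathfrak s$ is invariant under monodromy and is an ideal.

Let $\mathfrak g'$ be the complementary ideal. Both ideals are graded, because the grading is an inner derivation. Accordingly,
$$\check D=\check D^{\mathfrak s}\times\check D',\qquad L=L^{\mathfrak s}L',\qquad X=\check D^{\mathfrak s}\times X'\quad\text{(as germs)}.$$
No non–zero element of $\mathfrak g'$ is tangent to $X'$.

Put $H^{\mathfrak s}=\mathfrak s_1\cdot1$ and $H'=\mathfrak g'_1\cdot1$. These subspaces span $H_1$, since $C_v1=v$. The stabilizer of the line $H_0$ is parabolic, hence is the sum of its intersections with $\mathfrak s$ and $\mathfrak g'$. It follows that
$$H_1=H^{\mathfrak s}\oplus H'.$$
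On every branch,
$$\text{the }H'\text{–component of }x\text{ equals the }H_1\text{–component of }L'(x)1.\tag{2.1}$$

For small $\xi\in\mathfrak s_{>0}$ the operator $e^\xi$ lies in $\mathcal N$ and preserves $X$. Denoting by $\xi_1$ its part of degree one, we get
$$e^\xi L(x)=L(x+\xi_1\cdot1).$$
Consequently $C$ and $L'$ are constant along $H^{\mathfrak s}$, we have $\dim X'=\dim H'$, and
$$\mathfrak s_p=0\quad\text{for }p\ge2.\tag{2.2}$$

If $H'=0$, then $X'$ is a point. In that case $\mathfrak g'_{\le0}$ is tangent to it, so $\mathfrak g'=0$ and $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Thus **$H'=0$ implies that $C$ is constant and that $X$ is open in the Hermitian symmetric domain $G(\mathbf R)^+F_0$.**

**2.2. Theorem.** *a) The recurrent vectors of $C$ are exactly the vectors of $H^{\mathfrak s}$.*

*b) If $H'\ne0$, then $C$ has no expansion (0.1) in the formal sense with exponents in a finitely generated group.*

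Vectors of $H^{\mathfrak s}$ are clearly recurrent, so we may assume $H'\ne0$. The main difficulty is that analytic continuation in flat coordinates might leave the family $S$. We first show that this happens only along a proper analytic subset.

**2.3. Jets.** Let $G'$ be the image of $G$ in $GL(\mathfrak g')$. Let $\mathfrak g'_s\subset\operatorname{End}\mathbf H_s$ be the fibers of the local system defined by $\mathfrak g'$. Choose a smooth irreducible locally closed subvariety $S'\ni s_0$, of dimension $\dim H'$, on which the $\check D'$–component of the period map is an immersion.

Let $\mathcal P$ be the set of isomorphisms $u:\mathfrak g'_s\to\mathfrak g'$, $s\in S'$, which consist of a parallel transport followed by an element of $G'$. The Gauss–Manin connection, the Hodge bundles and all flat tensors are algebraic ([De1]; cf. [BPT], §2). Hence $\mathcal P$ is an algebraic principal $G'$–bundle with an algebraic flat connection, and $u\mapsto u(F_s)$ is an equivariant morphism $\mathcal P\to\check D'$.

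This morphism immerses every leaf of the connection. The leaf $\mathcal L$ through the identity $u_0$ consists of parallel transports.

Let $J_k$ be the variety of $k$–jets of submanifolds of $\check D'$ of dimension $\dim H'$. Taking the jet of the image of the leaf through $u$ defines an equivariant morphism
$$\pi:\mathcal P\to J_k.$$
Let $Z$ be the closure of its image.

**2.3.1. Lemma.** *For large $k$ there is a $G'$–invariant dense Zariski open subset $Z^\circ\subset Z$ over which $\pi$ is finite and étale.*

**Proof.** Near $u_0$ we have $\mathcal P=G'\times X'$, and $\pi(T,y)$ is the $T$–translate of the jet of $X'$ at $y$. Choose coordinates $(a,b)$ on $\check D'$, centered at the base point, in which $X'=\{b=0\}$. The flow of $\xi\in\mathfrak g'$ moves $X'$ to the graph
$$b=\varepsilon\,(\xi b)(a,0)+O(\varepsilon^2).$$
So if $(\xi,w)$ lies in the kernel of $\mathrm d\pi$ at $u_0$, the $k$–jet of $(\xi b)(a,0)$ vanishes.

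As $k$ grows, these conditions define a decreasing sequence of subspaces of $\mathfrak g'$. Their intersection consists of fields tangent to $X'$ and is zero. For large $k$ we therefore get $\xi=0$, and then $w=0$.

Since $\mathcal P$ is irreducible, $\pi$ is generically finite. Hence it is finite and étale over a dense open subset of $Z$. Take for $Z^\circ$ the union of the $G'$–translates of this subset. ∎

We fix such a $k$.

**2.3.2. Lemma.** *Let $\mathcal U$ be a connected complex manifold and $j:\mathcal U\to J_k$ a holomorphic map. Suppose that on some non–empty open set $j=\pi\circ\sigma$, where $\sigma$ is a submersion to $\mathcal L$. Then $j(\mathcal U)\subset Z$, the set $\mathcal U^\circ=j^{-1}(Z^\circ)$ is the complement of a proper analytic subset, and*
$$j(\mathcal U^\circ)\subset\pi(\mathcal L).$$

**Proof.** The first assertion is the identity theorem. The invariant set $\pi^{-1}(Z^\circ)$ is the preimage of a dense open subset of $S'$, so it meets the image of $\sigma$. This gives the second assertion, and shows that $\mathcal U^\circ$ is connected.

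Over $Z^\circ$ the map $\pi$ is a covering. Hence $\sigma$ continues, as a lift of $j$, along every path in $\mathcal U^\circ$. The pullback of the connection form by $\sigma$ vanishes initially, hence always. So the continuation stays in $\mathcal L$. ∎

**2.4. Proof of Theorem 2.2 a).** Let $\mathcal U\to H_1$ be the Riemann domain of all branches of $L$. Let $F':\mathcal U\to\check D'$ be the $\check D'$–component of $LF_0$. By (2.1), $F'$ immerses every local slice parallel to $H'$.

For $y\in\mathcal U$, let $j(y)$ be the $k$–jet at $F'(y)$ of the image of the slice through $y$. Near the origin this is a jet of $X'$, so Lemma 2.3.2 applies.

The polarization induces a flat Hermitian form $h_s$ on $\mathfrak g'_s$. For $h=h_{s_0}$ the subspaces $\mathfrak g'_p$ are mutually orthogonal, and $h$ is definite on each of them. For $u\in\mathcal P$ over $s$, put
$$h_u(a,b)=h_s(u^{-1}a,u^{-1}b).$$
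This form depends continuously on $u$. By flatness,
$$h_{T^{-1}u}(a,b)=h(Ta,Tb)\qquad(u\in\mathcal L,\ T\in G').\tag{2.3}$$

Let $v$ be recurrent. Lift the branches in Definition 1.1.1 to $\mathcal U$. For $x\in B$ we obtain a point $y$ over $x$ and points $y_\nu$ over $x+t_\nu v$. Choose $x$ so that $y\in\mathcal U^\circ$. Let $T,T_\nu\in G'$ be the images of $L'(y),L'(y_\nu)$.

The function $\varepsilon\mapsto L(y_\nu)^{-1}L(y_\nu+\varepsilon)$ solves (1.1) with coefficients $C_\nu(x+t_\nu v+\varepsilon)$ and initial value $1$. These coefficients converge, so the solutions converge, and
$$T_\nu^{-1}j(y_\nu)\longrightarrow T^{-1}j(y)\in Z^\circ.$$
In particular $y_\nu\in\mathcal U^\circ$ for large $\nu$. By Lemma 2.3.2, $j(y_\nu)=\pi(u_\nu)$ with $u_\nu\in\mathcal L$.

Since $\pi$ is proper over $Z^\circ$, the points $T_\nu^{-1}u_\nu$ stay in a compact subset of $\mathcal P$. By (2.3), *the forms $h(T_\nu\,\cdot\,,T_\nu\,\cdot\,)$ are bounded.*

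We now use that $U$ is the conjugate filtration. Choose a homogeneous $h$–orthogonal basis $(e_a)$ of $\mathfrak g'$, ordered by decreasing degree, with $h(e_a,e_a)=\epsilon_a=\pm1$. Each $T_\nu$ is unitriangular in this basis, say $T_\nu e_b=e_b+\sum_{a<b}\tau_{ab}e_a$. For $a<b$ we have
$$h(T_\nu e_b,T_\nu e_a)=\epsilon_a\tau_{ab}+\sum_{c<a}\epsilon_c\,\tau_{cb}\,\overline{\tau_{ca}}.$$
Induction on $a$ shows that all the $\tau_{ab}$ are bounded in $\nu$.

Hence $\log T_\nu=\operatorname{ad}\log L'(y_\nu)$ is bounded, and so is $L'(y_\nu)$. By (2.1), the $H'$–component of $x+t_\nu v$ is bounded. Therefore $v\in H^{\mathfrak s}$. ∎

**2.5. Formal Fourier series.** Part b) requires two more lemmas.

**2.5.1. Lemma.** *If $H'\ne0$, then $C$ is not entire.*

**Proof.** Otherwise $\mathcal U=H_1$. By Lemma 2.3.2, for $x\in\mathcal U^\circ$ the filtration $F'(x)$ is a parallel transport of a Hodge filtration. Thus it lies in the period domain $D'$ of Hodge structures on $\mathfrak g'$ polarized by $h$.

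Restrict $F'$ to a line parallel to $H'$ which meets $\mathcal U^\circ$. We get a horizontal holomorphic map to $D'$ from the complement of a discrete subset of $\mathbf C$. A horizontal map from a punctured disc to a period domain extends across the puncture, and a horizontal map from $\mathbf C$ is constant ([GS], §9; [S], §4). This contradicts (2.1). ∎

**2.5.2. Lemma.** *Let $K$ be as in 0.1, let $A\subset K$ be a finitely generated subgroup, and let $a_b\in K$, $b\in A$, tend to zero. If the series $\sum_ba_be^{bt}$ belongs to $\mathbf C[[t]]$, then it is an entire function.*

**Proof.** For $P\in K[t]$ and $D\subset K$, put $\lambda_D(P)=\sum_{b\in A\cap D}a_bP(b)$, and let $\lambda=\lambda_K$. By assumption $\lambda(t^k)\in\mathbf C$ for all $k$. So $|\lambda(P)|$ is at most the largest absolute value of a coefficient of $P$.

Non–zero elements of $A$ with different absolute values are linearly independent over $\mathbf Q$. Hence only finitely many absolute values occur in $A$.

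Given $c\in A$ and $\rho>0$, enumerate the points $c_1,c_2,\ldots$ of $A$ at distance $\rho$ from $c$, and put
$$P_\nu(t)=\prod_{i\le\nu}\bigg(1-\Big(\frac{t-c}{c_i-c}\Big)^{\nu}\bigg)^{\nu}.$$
On the disc $|t-c|\le\rho$ we have $|P_\nu|\le1$. Moreover, $P_\nu(c_i)=0$ for $\nu\ge i$, and $P_\nu(t)\to1$ if $|t-c|<\rho$. Therefore
$$\lambda_{\{|t-c|<\rho\}}(P)=\lim_\nu\lambda_{\{|t-c|\le\rho\}}(P_\nu P).\tag{2.4}$$

We claim that $a_b=0$ whenever $|b|>1$. Otherwise choose $c$ with $a_c\ne0$ and $R=|c|>1$ maximal, and take $\rho=R$. The closed disc then carries all of $\lambda$.

One of the $c_i$ is $0$. The coefficients of the corresponding factor of $P_\nu$ have absolute value at most $R^{-\nu}$, and those of the other factors at most $1$. So the limit (2.4) vanishes for all $P$. Applying (2.4) successively to the finitely many smaller radii, we obtain $a_c=0$, a contradiction.

By the Cauchy–Binet formula,
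$$\det\big(\lambda(t^{i+k})\big)_{0\le i,k<\nu}=\sum_{\{b_1,\dots,b_\nu\}\subset A}\ \prod_ia_{b_i}\prod_{i<k}(b_i-b_k)^2.$$
By the claim, this tends to zero in $K$ as $\nu\to\infty$. It is a complex number, so it vanishes for all large $\nu$. By Kronecker's criterion the numbers $\lambda(t^k)$ satisfy a linear recurrence. Thus they grow at most exponentially, and $\sum\lambda(t^k)t^k/k!$ is entire. ∎

**Proof of Theorem 2.2 b).** Suppose that such an expansion exists. By Lemma 2.5.2, the Taylor series of $C$ converges on every complex line through the origin. By Hartogs' theorem on series of homogeneous polynomials, $C$ is entire. This contradicts Lemma 2.5.1. ∎

**2.6. Proof of Theorem 0.2.3.** The deformations of $Y$ are unobstructed, and they are projective because $h^{2,0}=0$. Hence $H^d$ is a variation of Calabi–Yau type over a suitable open subset of a Hilbert scheme.

The divisorial part of the Barannikov–Kontsevich manifold is $H^1(Y,T_Y)$. Its small multiplication preserves $\bigoplus_pH^p(Y,\Lambda^pT_Y)\cong H^d(Y)$, and is given there by (1.1) for the conjugate filtration ([Ba], Remark 5.13.1).

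If the manifold is of qc–type, then $H'=0$. In the formal sense this is Theorem 2.2 b). In the analytic sense it follows from Lemma 1.1.2 and Theorem 2.2 a). The last paragraph of 2.1 finishes the proof. ∎

## §3. Tensor products of $A_n$'s and their monodromy

**3.1. Reduction to one block.** We use the following property of tensor products (cf. [K]). The tangent algebra at a point $x'\otimes1+1\otimes x''$ is the tensor product of the tangent algebras at $x'$ and $x''$. This follows from the definition, because the forgetful map $\overline M_{0,3+a+b}\to\overline M_{0,3+a}\times\overline M_{0,3+b}$ is birational.

Degrees in different blocks have coprime denominators. So a monomial has integral degree if and only if its factor in each block does. Marking the objects attached to $I_j$ by the index $(j)$, we get
$$H=\bigotimes_jH^{(j)},\qquad H_1=\bigoplus_jH_1^{(j)},\qquad C(x)=\sum_j1\otimes\dots\otimes C^{(j)}(x^{(j)})\otimes\dots\otimes1.\tag{3.1}$$
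In 3.2 and 3.3 we assume that there is one block.

**3.2. The variation attached to $HM$.** Put $r=\sum1/m_k=(N-d)/2$. If $r$ is not an integer, some $m_k$ is even, and we add one more variable with exponent $2$. The new factor $A_1$ changes neither $M$ nor $d$, and the graph stays connected. So we may assume $r\in\mathbf Z$.

Let $m=\operatorname{lcm}(m_k)$ and $w_k=m/m_k$, and substitute $z_k=y_k^{w_k}$. Let $S$ be the space of quasi–homogeneous polynomials $f_s(z)$ of degree one such that the hypersurface
$$Y_s=\{f_s(y_1^{w_1},\dots,y_N^{w_N})=0\}\subset\mathbf P^{N-1}$$
is smooth. The base point $s_0$ is $f=\sum z_k^{m_k}$. Let $\mathbf H$ be the part of $H^{N-2}_{\rm prim}(Y_s)(r-1)$ invariant under the group $\mu=\prod\mu_{w_k}$. It has weight $d$.

Let $\omega$ be the contraction of $\mathrm dz_1\wedge\dots\wedge\mathrm dz_N$ with $\sum y_k\,\partial/\partial y_k$. For a polynomial $P(z)$ of integral degree $p$, put
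$$[P]_s=(-1)^p(p+r-1)!\,\operatorname{Res}\frac{P\,\omega}{f_s^{\,p+r}}.$$
Taking invariants in Griffiths' description of primitive cohomology [Gr] gives the following.

- The classes $[P]_s$ with $\deg P\le p$ span $F_s^{d-p}$.
- The quotient $F_s^{d-p}/F_s^{d-p+1}$ is the part of degree $p$ of the Jacobian ring of $f_s$.
- We have $[P\,\partial_kf_s]_s=-[\partial_kP]_s$, where $\partial_k=\partial/\partial z_k$.
- The Gauss–Manin derivative of $[P]_s$ in the direction $\dot f$ is $[\dot fP]_s$.

In particular, $\mathbf H$ is of Calabi–Yau type.

**3.2.1. Proposition.** *The map $z^i\mapsto[z^i]_{s_0}$ identifies the small multiplication of $HM$ with the form (1.1) for the conjugate filtration.*

**Proof.** The classes of the basis monomials belong to distinct characters of the diagonal symmetry group of $f$. Hence they have pure Hodge type, and $H_p$ is identified with $H^{d-p,p}$.

We recall the description of Saito's manifold from [LLSS], §3.2. The module
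$$\mathbf C[z,\hbar]\big/\big\langle P\,\partial_kf+\hbar\,\partial_kP\big\rangle$$
is free over $\mathbf C[\hbar]$ on the basis monomials, and they form a good basis [HLSW]. Let $\mathcal B$ be their span, and let $f_s$ temporarily denote the full formal unfolding of $f$. For $a\in\mathcal B$ there is a unique element
$$\widetilde La\in a+\hbar^{-1}\mathcal B[\hbar^{-1}][[s]]$$
of the form $e^{(f_s-f)/\hbar}P$ with $P\in\mathbf C[z,\hbar][[s]]$. The flat coordinates are given by $\widetilde L1=1+x/\hbar+\cdots$, and the multiplication by $\hbar\widetilde L^{-1}\mathrm d\widetilde L$.

This Frobenius manifold is $M$, in accordance with [M], Theorem 3.2.3. Indeed, on the unfoldings of the form $\sum_kf_k(z_k)$, uniqueness gives $\widetilde L=\bigotimes\widetilde L_k$. So the two multiplications agree there by 3.1. The tangent space to this locus generates the algebra, hence they agree everywhere by [HM], Theorem 4.5.

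Now restrict to deformations of degree one and put $\hbar=1$. If $a\in H_p$, we may take $P$ homogeneous of degree $p$, with $\deg\hbar=1$. So $[P]_s\in F_s^{d-p}$. By the formula for the Gauss–Manin derivative, the parallel transport of $[P]_s$ to $s_0$ is $[e^{f_s-f}P]_{s_0}$.

Thus $\widetilde L|_{\hbar=1}$ belongs to $\mathcal N$ and carries $F_0$ to $F_s$. It is therefore the operator $L$ of 1.2. ∎

**3.3. Monodromy.** Let $e_k$ be the standard basis of $\mathbf Z^N$. For $k\ne l$ put
$$c_{kl}=\gcd(m_k,m_l),\qquad\varepsilon_{kl}=(m_ke_k-m_le_l)/c_{kl}.$$

**3.3.1. Lemma.** *The vectors $\varepsilon_{kl}$ attached to the edges generate the lattice $\{i\in\mathbf Z^N:|i|=0\}$.*

**Proof.** First allow all pairs. Localize at a prime, and choose $l$ such that $m_l$ is divisible by the highest power of this prime. Then the $k$–th coordinate of $\varepsilon_{kl}$ is a unit. Subtracting multiples of these vectors from $i$, we can kill all its coordinates except the $l$–th. That one then vanishes because $|i|=0$.

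If $c_{kl}=1$, then $\varepsilon_{kl}=m_ke_k-m_le_l$. This is the sum of the vectors $c_{ab}\varepsilon_{ab}$ along a path from $k$ to $l$. ∎

**3.3.2. Lemma.** *The $\mathfrak g$–module $H$ is irreducible, and $H_p\ne0$ for $0\le p\le d$.*

**Proof.** The derivatives of $[1]_s$ at $s_0$ include the classes of all products of monomials of degree one. The vectors $\varepsilon_{kl}+m_le_l$ are exponents of such monomials.

Let $z^i$ be a basis monomial of integral degree. Apply Lemma 3.3.1 to $i-|i|m_1e_1$. It shows that in the finite group $\prod\mathbf Z/m_k$ the vector $i$ is a sum of exponents of degree one. So some product of monomials of degree one equals $z^i\prod z_k^{a_km_k}$, with $a_k\ge0$. Its class is a non–zero multiple of $[z^i]$, because
$$[z^{b+m_ke_k}]_{s_0}=-\frac{b_k+1}{m_k}\,[z^b]_{s_0}.$$

Hence $H$ is spanned by the lines $F^d_s$, which lie in the $G$–orbit of $H_0$. The line $H_0$ is fixed by a parabolic subgroup, so it generates an irreducible module.

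Finally, if $H_p=0$ with $0<p<d$, then $F^{d-p+1}$ is a proper non–zero flat subbundle. This is impossible. ∎

**3.3.3. Lemma.** *If $d\ge3$, the monodromy group contains an element $\gamma$ with $\operatorname{rk}(\gamma-1)=1$.*

**Proof.** For an edge $kl$ put $c=c_{kl}$, $\xi=z_k^{m_k/c}$ and $\eta=z_l^{m_l/c}$. Consider the linear system on $\mathbf P^{N-1}$ spanned by the polynomials
$$(\xi-\eta)^2\,\xi^a\eta^{\,c-2-a},\qquad0\le a\le c-2,$$
for all edges.

Its base locus is given by the equations $\xi=\eta$. By connectedness, no coordinate vanishes there. Lemma 3.3.1 then gives $z=(\tau^{w_1},\dots,\tau^{w_N})$ for some $\tau\ne0$. So the base locus is the $\mu$–orbit of $(1:\dots:1)$. This orbit is free, because $\gcd(w_k)=1$.

All members are singular along the orbit. In the coordinates $u_k=\log z_k$, the sum of the generators with $a=0$ has quadratic part
$$\sum_{\rm edges}(m_ku_k-m_lu_l)^2/c_{kl}^2.$$
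By connectedness, this form is positive definite modulo the scaling direction. Together with Bertini's theorem, this shows that a general member $f_*$ has ordinary nodes along the orbit and is smooth elsewhere.

The hypersurfaces $f_*-tf=0$ are smooth for small $t\ne0$. Let $\delta$ be the vanishing cycle at one node. By the Picard–Lefschetz formula, the monodromy around $t=0$ acts on invariant classes by
$$\gamma(a)=a\pm\langle a,\delta\rangle\sum_{\zeta\in\mu}\zeta\delta.$$
It suffices to show that $\langle[1],\delta\rangle\ne0$. Then both the functional and the vector in this formula are non–zero.

Choose Morse coordinates in which $f_*/f=\sum_{a=1}^{N-1}v_a^2$. Near the node, $[1]$ is the residue of $\psi(v)\,\mathrm dv/(\sum v_a^2-t)^r$ with $\psi(0)\ne0$. Its integral over $\delta$ is a non–zero multiple of
$$\partial_t^{\,r-1}\Big(t^{(N-3)/2}\big(1+O(t)\big)\Big).$$
This does not vanish, since $(N-3)/2-(r-1)=(d-1)/2>0$. ∎

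**3.3.4. Proposition.** *If $d\ge3$, then $\mathfrak g$ is the full symplectic or orthogonal algebra of $Q$. Moreover, $\mathfrak s=0$ and $H'=H_1\ne0$.*

**Proof.** A semisimple Lie algebra which acts irreducibly and is normalized by a pseudo–reflection is $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$ ([Ka], Theorem 1.4). Since $\mathfrak g$ preserves $Q$, the first assertion follows from the two preceding lemmas.

This algebra is simple, because in the orthogonal case $\dim H\ge d+1\ge5$. Take non–zero $a\in H_d$ and $b\in H_{d-1}$. The operator
$$v\mapsto Q(v,a)\,b-(-1)^dQ(v,b)\,a$$
is a non–zero element of $\mathfrak g_{d-1}$. Since $d-1\ge2$, (2.2) gives $\mathfrak s\ne\mathfrak g$. Hence $\mathfrak s=0$. ∎

**3.4. Proof of Theorem 0.2.1.** Assume (iv). For a block with $d_j\le2$ the potential has positive weight, whereas a term not involving the coordinate on $H_0$ has weight $\le0$. So the potential of each block is cubic.

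The Cohomological Field Theory class of $a_1,\dots,a_\nu$ has codimension $\sum|a_i|-d$, and vanishes unless this number is an integer. Hence the theory of $M$ restricts to that of $HM$, and the same holds for each block. A cubic potential means that all classes lie in $H^0(\overline M_{0,\nu})$. This property is preserved by tensor products, which proves (iii). Clearly (iii) implies (i) and (ii).

Now suppose that $d_j\ge3$ for some $j$. By (3.1), Propositions 3.2.1 and 3.3.4, and Theorem 2.2, we have two facts.

1. $C$ has no formal expansion (0.1) with exponents in a finitely generated group.
2. Every recurrent vector of $C$ has zero component in the non–zero space $H_1^{(j)}$.

The first fact excludes (i). The second, with Lemma 1.1.2, excludes (ii).

By the Divisor Axiom, the small multiplication of a Frobenius submanifold of $H^*_{\rm quant}(V)$ has the form (0.1). Its exponents are the restrictions of curve classes to $H_1$.

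In case a), give the Novikov ring the absolute value defined by an ample class. Extend it to the given field and complete. Then $a_\beta\to0$, contrary to the first fact.

In case b), the exponents take real values on real classes $w$. By Lemma 1.1.2 the vectors $\sqrt{-1}\,w$ are recurrent, contrary to the second fact. ∎

## §4. Changing the metric

From now on $N=n+1$, all $m_k$ equal $n+1$, and $n\ge4$. Then $\mathbf H$ is the primitive cohomology of the hypersurfaces of degree $n+1$ in $\mathbf P^n$. Every monomial of integral degree is a product of monomials of degree one, so 1.3 applies. By Proposition 3.2.1,
$$HA_n^{\otimes n+1}=M(s_0,\overline{F_0}).\tag{4.1}$$

**4.1. The manifolds $V_n$.** Consider the reflexive simplex
$$\Delta=\Big\{u\in\mathbf R^{n+1}:\ \sum u_k=0,\ u_k\ge-1\Big\}.$$
The hyperplanes $u_k+u_{k+1}+\dots+u_l\in\mathbf Z$ cut out a regular unimodular triangulation of $\Delta$ ([KKMS], Ch. III).

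The facets of $\Delta$ are at lattice distance one from the origin. So the cones over the boundary simplices define a smooth projective toric $n$–fold $P$, whose anticanonical system is big and has no base points.

Let $V_n\subset P$ be a general anticanonical divisor. It is smooth and has trivial canonical class. Let $H_{\rm amb}$ be the image of $H^*(P)$ in $H^*(V_n)$. In Gromov–Witten series we group curve classes according to their images in $H_2(P)$.

We use the following results ([I], Corollary 2.5 and Theorem 6.9, based on [Gi]).

*The space $H_{\rm amb}$ is closed under quantum multiplication at points of $H_{\rm amb}$. The small product on it converges near the large radius limit. Equip it with the connection $\mathrm d+C$, the filtration $F^{d-p}=H_{\rm amb}^{\le2p}$ and the signed Poincaré pairing. The mirror map identifies the result with the residual variation of Hodge structure of the Batyrev mirror family.*

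In our case the mirror family consists of the hypersurfaces with Newton polytope $\Delta$. These are the hypersurfaces of degree $n+1$ in $\mathbf P^n$, and the residual variation is $\mathbf H$.

**4.2. Proof of Theorem 0.2.2 a).** By the mirror theorem, the Poincaré pairing is non–degenerate on $H_{\rm amb}$, and $\dim H_{\rm amb}^{2p}=\dim H_p$. So $H_{\rm amb}$ is a formal Frobenius submanifold.

Its classical ring is generated by divisors, hence so is its small quantum ring near the large radius limit. Its multiplication is polynomial in the non–divisorial coordinates. By 1.3 a), the finitely many coefficients are obtained from $C$ by differentiation, ring operations, and inversion of a minor which is non–zero at the limit. Therefore they converge.

The filtration $H_{\rm amb}^{\ge2p}$ is flat and opposite to $F$. Let $W$ be the corresponding filtration of $\mathbf H$. The form (1.1) attached to $W$ is the small quantum multiplication. By uniqueness, the germs of $H_{\rm amb}$ are the germs $M(s,W)$.

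Transport $\overline{F_0}$ from the Fermat point to $s$. For general $s$ it is opposite to $F_s$. By (4.1) and 1.3, $M(s,\overline{F_0})$ is an analytic continuation of $HA_n^{\otimes n+1}$. By 1.3 b) it is isomorphic to $M(s,W)$ as a manifold with $(\circ,e,E)$.

Finally, $h^{p,q}(V_n)=h^{d-p,q}(Y_s)$ by [BB], where $d=n-1$. Let $n$ and $p+q$ be even. Then $d-p+q$ is odd, and the odd cohomology of $Y_s$ is primitive of degree $d$. So $h^{p,q}(V_n)=0$ for $p\ne q$, and $h^{p,p}(V_n)=\dim H_p$. Thus $H_{\rm amb}=H^{\rm ev}(V_n)$. ∎

**4.3. Proof of Theorem 0.2.2 b).** By Proposition 3.3.4, $\mathfrak s=0$ and $G$ is the identity component of the isometry group of $Q$. These facts do not depend on the base point, which we choose so that $U$ is opposite there.

The operator $L$ attached to $U$ is a unipotent isometry, so it lies in $G$. Define $\mathcal U$ and $j$ from this $L$ as in 2.4, with $H'=H_1$. Lemma 2.3.2 applies again.

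Let $w\in H_1$ be an integral ample class, and put $v=2\pi\sqrt{-1}\,w$. The given branch of $C$ has period $v$. Hence, for a constant $T\in\mathcal N\cap G$,
$$L(x+v)=T\,L(x).$$
For every non–zero effective class $\beta$, the number $(\beta,w)$ is a positive integer. So the part of degree one of $\log T$ is
$$\int_x^{x+v}C=2\pi\sqrt{-1}\;w\cup{}.$$
By the hard Lefschetz theorem, $(w\cup)^{d-2p}:H_p\to H_{d-p}$ is injective for $2p\le d$, hence bijective. This says that $U$ is, up to reindexing, the weight filtration of $\log T$.

It remains to show that a power of $T$ is a monodromy transformation. Choose $y\in\mathcal U^\circ$ on the periodic branch. Then $j(y+\nu v)=T^\nu j(y)\in Z^\circ$ for all $\nu\ge0$. By Lemma 2.3.2, this jet equals $\pi(u_\nu)$ for some $u_\nu\in\mathcal L$.

The points $T^{-\nu}u_\nu$ all lie in the finite set $\pi^{-1}(j(y))$. So two of them coincide, say for $\nu<\nu'$, and
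$$\operatorname{Ad}T^{\nu'-\nu}=u_{\nu'}u_\nu^{-1}$$
is the parallel transport along a loop. The center of $G$ is contained in $\{\pm1\}$. Therefore $T^{2(\nu'-\nu)}$ belongs to the monodromy group. It is unipotent, and its weight filtration is $U$. ∎
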